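# Sharp recurrence laws for ℤ²-extensions, including the infinite horizon Lorentz gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pène and Saussol found the almost sure growth exponent and the limit law of return times to small balls, for non-arithmetic ℤ²-extensions of subshifts and for the finite horizon Lorentz gas. We prove that the limit law holds with a power rate, and we find the joint law at several radii. We replace the growth exponent by exact integral tests for the upper and lower fluctuations. For subshifts we need no arithmetic hypothesis. The results also hold for the collision map of the infinite horizon Lorentz gas, where return times are doubly exponential.

## 1. Results

### 1.1 Setting

Let $(X,\mu,T)$ be a probability preserving system with a metric $d$, and let $\varphi:X\to\mathbb Z^2$. Put $S_n=\sum_{j<n}\varphi\circ T^j$ and

$$\tau_\varepsilon(x)=\inf\{n\ge1: S_n(x)=0,\ d(T^nx,x)<\varepsilon\},\qquad b_\varepsilon(x)=\mu(B(x,\varepsilon)).$$

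We study the normalised return time

$$W_\varepsilon=b_\varepsilon\,\Phi(\tau_\varepsilon),$$

where $\Phi$ depends on which of three cases we are in.

**(I) Subshifts.** Here $X$ is a two-sided mixing subshift of finite type with its usual metric, and $\mu$ is the Gibbs measure of a Hölder potential. The function $\varphi$ is locally constant and centred, with invertible asymptotic covariance matrix $\Sigma$. Let $\Lambda$ be the subgroup generated by $\{S_p(x):T^px=x\}$. It has finite index by §6.3. Put

$$\Phi(n)=\beta\log n,\qquad \beta=\frac{[\mathbb Z^2:\Lambda]}{2\pi\sqrt{\det\Sigma}}.$$

In the other two cases $T$ is the collision map, modulo $\mathbb Z^2$, of a periodic planar Lorentz gas. The obstacles are convex, with disjoint closures and $C^3$ boundaries of positive curvature. The collision space $M$ has coordinates $(r,\vartheta)$, arclength and angle to the normal, and $d$ is the Euclidean or the maximum metric in these coordinates. The measure $\mu$ is proportional to $\cos\vartheta\,dr\,d\vartheta$, and $\varphi$ is the change of cell.

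**(II) Finite horizon.** Let $\Sigma$ be the covariance of the Gaussian limit of $S_n/\sqrt n$. Put $\beta=(2\pi\sqrt{\det\Sigma})^{-1}$ and $\Phi(n)=\beta\log n$.

**(III) Infinite horizon, with two non-parallel corridors.** Let $\Sigma$ be the covariance of the Gaussian limit of $S_n/\sqrt{n\log n}$. Put $\beta=(2\pi\sqrt{\det\Sigma})^{-1}$ and

$$\Phi(n)=\sum_{\ell=1}^n\mu(S_\ell=0)\sim\beta\log\log n .$$

If the boundaries are $C^4$, one may instead take $\Phi(n)=\beta\log\log(n+e)$.

### 1.2 Previous results

Pène and Saussol [PS1] treated case (I) under a non-arithmeticity hypothesis. That hypothesis excludes, for example, the simple random walk. They proved

$$\frac{\log\log\tau_\varepsilon}{-\log\varepsilon}\to\dim\mu\quad\text{a.s.},\qquad\qquad \mu(W_\varepsilon>t)\to\frac1{1+t}. \tag{1}$$

In [PS2] they proved (1) in case (II), together with versions for the flow. These are the strongest results I know on this problem. They give no rate in the limit law, and almost surely they give only $\log W_\varepsilon=o(\log(1/\varepsilon))$. Limit laws for other infinite measure systems are proved in [Ya, RZ, B1, B2].

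In case (III), Szász and Varjú [SV2] proved the local limit theorem and recurrence. Pène and Terhesiu [PT] found the tail of the return time to the initial *cell*. I know of no result on returns to shrinking balls in this case; see the survey in the introduction of [P].

### 1.3 The new theorem

**Theorem.** In each of the cases (I), (II), (III) there are $c,C>0$ such that the following hold. In (a) and (b), $\varepsilon$ is small.

**(a) Power rate.**

$$\sup_{t\ge0}\Big|\mu(W_\varepsilon>t)-\frac1{1+t}\Big|\le C\varepsilon^c .$$

The convergence in law also holds under every probability absolutely continuous with respect to $\mu$. In case (I) the error is relative, uniformly over the whole tail:

$$\sup_{t\ge0}\big|(1+t)\,\mu(W_\varepsilon>t)-1\big|\le C\varepsilon^c .$$

**(b) Joint law.** Let $\sqrt\varepsilon\ge\varepsilon_1\ge\dots\ge\varepsilon_s=\varepsilon$ and $t_1,\dots,t_s\ge0$. Put $y_0=0$ and $y_i(x)=\max_{h\le i}t_h/b_{\varepsilon_h}(x)$. Then, uniformly in these parameters,

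$$\mu(W_{\varepsilon_i}>t_i\text{ for all }i)=\int\prod_{i=1}^s\frac{1+b_{\varepsilon_i}y_{i-1}}{1+b_{\varepsilon_i}y_i}\,d\mu+O_s(\varepsilon^c).$$

**(c) Strong Borel–Cantelli law across scales.** Let $(t_j)$ be any nonnegative sequence and put $p_j=1/(1+t_j)$. If $\sum p_j<\infty$, then almost surely $W_{e^{-j}}>t_j$ for only finitely many $j$. Otherwise, almost surely,

$$\#\{j\le N:W_{e^{-j}}>t_j\}\sim\sum_{j\le N}p_j .$$

The same holds for the events $\{W_{e^{-j}}\le t_j\}$, with $1-p_j$ in place of $p_j$.

**(d) Integral test.** Let $\psi:[0,\infty)\to[1,\infty)$ be nondecreasing. Almost surely,

$$\Big(\limsup_{\varepsilon\to0}\frac{W_\varepsilon}{\psi(\log\frac1\varepsilon)},\ \ \liminf_{\varepsilon\to0}\psi(\log\tfrac1\varepsilon)\,W_\varepsilon\Big)=\begin{cases}(0,\infty)&\text{if }\int^\infty du/\psi(u)<\infty,\\ (\infty,0)&\text{if }\int^\infty du/\psi(u)=\infty.\end{cases}$$

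Taking $\psi(u)=(1+u)^p$ with $p\ge1$ in (d) gives the exact second order in the almost sure part of (1).

**Corollary.** Almost surely, as $\varepsilon\to0$,

$$\frac{\log\Phi(\tau_\varepsilon)+\log b_\varepsilon}{\log\log(1/\varepsilon)}$$

has upper limit $1$ and lower limit $-1$. In particular, in infinite horizon,

$$\frac{\log\log\log\tau_\varepsilon}{-\log\varepsilon}\to2\quad\text{a.s.}$$

We do not optimise $c$, and we do not treat the billiard flow. Part (d) is in the spirit of Spitzer's test for planar Brownian motion [Sp]. For dichotomies in finite measure, see [HKKP].

**Method.** As in [PS1, PS2], we use the last-visit decomposition of Dvoretzky and Erdős [DE], approximation by cylinders, and the Nagaev–Guivarc'h spectral method. We add two ingredients.

First, we compare correlations with the exact return probabilities, rather than with their asymptotic equivalent. This gives a power saving even in case (III), where the local limit theorem has a logarithmic error.

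Second, Lemma 1(ii) computes the probability of avoiding a target during a time window, given the whole preceding history. This controls the dependence between scales.

## 2. Abstract hypotheses

We prove the theorem under the hypotheses below, and verify them in §§6–7. Here $d$ may be a pseudometric. The constants $c,C>0$ may change from line to line, and all radii are small.

Let $(\mathcal A_k)_{k\ge1}$ be σ-algebras such that $\mathcal A_k\vee T^{-1}\mathcal A_k\subset\mathcal A_{k+1}$ and $\varphi$ is $\mathcal A_1$-measurable. Put $\mathcal A_k^+=\bigvee_{j\ge0}T^{-j}\mathcal A_k$.

Let $0\le g_\ell\le C/\ell$ be such that $G(n)=\sum_{\ell=1}^ng_\ell\to\infty$. Assume that $\Phi$ is nondecreasing and that $\Phi=G+O(1)$. We set $\Phi(0)=0$ and $\Phi(\infty)=\infty$.

We assume the following for some $\alpha,\gamma\in(0,1]$ and $D\ge1$.

**(M)** If $4k\le m\le n$, $E\in\mathcal A_k$, and $B_{m+1}\subset\dots\subset B_n$ belong to $\mathcal A_k^+$, then

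$$\Big|\sum_{\ell=m+1}^n\Big[\mu(E\cap\{S_\ell=0\}\cap T^{-\ell}B_\ell)-g_\ell\,\mu(E)\mu(B_\ell)\Big]\Big|\le C(k/m)^\gamma .$$

**(G1)** We have $b_\varepsilon\ge C^{-1}\varepsilon^D$ and $b_{2\varepsilon}\le Cb_\varepsilon$. For $\delta\le\varepsilon$ we have $b_\delta\le C(\delta/\varepsilon)^\alpha b_\varepsilon$. In particular $b_\delta\le C\delta^\alpha$.

**(G2)** For each $\varepsilon$ there is a partition $\mathcal P_\varepsilon$ into at most $C\varepsilon^{-D}$ sets. To each $P\in\mathcal P_\varepsilon$ are attached sets $A_P^\pm$, such that $P,A_P^\pm\in\mathcal A_{\lceil1/\varepsilon\rceil}$ and

$$P\subset A_P^-\subset B(x,\varepsilon)\subset A_P^+\subset B(x,2\varepsilon)\quad\text{for all }x\in P,\qquad \mu(A_P^+)\le(1+C\varepsilon^\alpha)\mu(A_P^-).$$

**(G3)** For all $n\ge1$, we have $\mu\{x:d(T^nx,x)<\varepsilon\}\le C\varepsilon^\alpha$.

## 3. A fixed target

Let $A\in\mathcal A_k$ with $a=\mu(A)>0$. Define

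$$V_A(m,n)=\bigcup_{m<\ell\le n}\big(\{S_\ell=0\}\cap T^{-\ell}A\big),\qquad q(n)=\frac{\mu(A\setminus V_A(0,n))}{a}.$$

The set $V_A(m,n)$ belongs to both $\mathcal A_{k+n}$ and $\mathcal A_k^+$, and $q$ is nonincreasing. Splitting according to the last visit gives

$$V_A(m,n)=\bigsqcup_{m<\ell\le n}\{S_\ell=0\}\cap T^{-\ell}\big(A\setminus V_A(0,n-\ell)\big).$$

The sets $A\setminus V_A(0,n-\ell)$ increase with $\ell$. So if $K\ge k$, $E\in\mathcal A_K$ and $4K\le m\le n$, then (M) gives

$$\mu(E\cap V_A(m,n))=\mu(E)H(m,n)+O\big((K/m)^\gamma\big),\qquad H(m,n):=a\sum_{m<\ell\le n}g_\ell\,q(n-\ell). \tag{2}$$

In particular, since $q\le1$,

$$\mu(E\cap V_A(m,n))\le\mu(E)\,a\,(G(n)-G(m))+C(K/m)^\gamma. \tag{3}$$

Fix an integer $L\ge4k$. For $Q\in\mathcal A_k$ define the error terms

$$\eta(A)=\frac{\mu(A\cap V_A(0,L))}{a}+a\log L+\frac{(k/L)^\gamma}{a},$$

$$R(Q,A)=\mu(Q)\eta(A)+\mu(Q\cap V_A(0,L))+(k/L)^\gamma .$$

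**Lemma 1.** The following hold, with constants depending only on those in §2.

(i) For all $n\ge0$,

$$q(n)\,(1+aG(n))=1+O(\eta(A)).$$

(ii) If $0\le m\le n$, $E\in\mathcal A_{k+m}$ and $E\subset Q\in\mathcal A_k$, then

$$\mu(E\setminus V_A(m,n))=\mu(E)\,\frac{1+aG(m)}{1+aG(n)}+O(R(Q,A)).$$

*Proof.* Write $\eta=\eta(A)$ and $R=R(Q,A)$. Note that $a\le\eta$ and $aG(L)=O(\eta)$.

(i) For $n\le L$ we have $1-\eta\le q(n)\le1$ and $aG(n)=O(\eta)$, which is enough.

For $n\ge L$, apply (2) with $E=A$, $K=k$ and $m=L$. Adding the returns up to time $L$ and dividing by $a$ gives

$$1-q(n)=H(L,n)+O(\eta).$$

Since $q$ is nonincreasing, $H(L,n)\ge aq(n)(G(n)-G(L))$. Hence $q(n)(1+aG(n))\le1+C\eta$.

In the other direction,

$$1-q(n)\le1-q(2n)\le H(L,2n)+C\eta\le aq(n)G(n)+a\big(G(2n)-G(n)\big)+C\eta .$$

As $G(2n)-G(n)\le C$, this proves (i).

(ii) We first evaluate $H$. The terms with $\ell>n/2$ contribute $O(a)$, because $\sum_{n/2<\ell\le n}g_\ell\le C$. For $\ell\le n/2$ we have $G(n)-G(n-\ell)\le C$, so (i) gives $q(n-\ell)=(1+O(\eta))/(1+aG(n))$. Therefore, for all $m\le n$,

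$$1-H(m,n)=\frac{1+aG(m)}{1+aG(n)}+O(\eta). \tag{4}$$

Now put $m'=(m+1)L$. Then

$$\frac{k+m}{m'}\le\frac kL\le\frac14,\qquad G(m')-G(m)\le C\log L .$$

Apply (3) to $Q$, with $K=k$, on the window $(\max(m,L),m']$. This gives

$$\mu(E\cap V_A(m,m'))\le\mu(Q\cap V_A(0,L))+C\mu(Q)\,a\log L+C(k/L)^\gamma=O(R).$$

If $n\le m'$, this proves (ii), since the ratio in (ii) is then $1-O(a\log L)$.

If $n>m'$, we may replace $V_A(m,n)$ by $V_A(m',n)$ at a cost $O(R)$. We then apply (2) with $K=k+m$, and (4), on the window $(m',n]$. Finally we replace $G(m')$ by $G(m)$, at a cost $O(\mu(E)\,a\log L)=O(R)$. ∎

## 4. The errors are small on average

The next lemma uses decorrelation at a coarser scale, a device familiar from the study of recurrence rates (compare [Sa]).

**Lemma 2.** For all $L\ge3$, we have $\mu(\tau_\delta\le L)\le C\delta^c\log L$.

*Proof.* Let $m=\lceil\delta^{-\alpha/2}\rceil$. By (G3), $\mu(\tau_\delta\le m)\le C\delta^{\alpha/2}$. So we may assume $L>m$.

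Put $\zeta=\delta^{\gamma\alpha/(4D+4)}$ and $k=\lceil1/\zeta\rceil$. Then $\zeta\ge\delta$, and $4k\le m$ for small $\delta$. If $x\in P\in\mathcal P_\zeta$ and $m<\tau_\delta(x)\le L$, then $x\in V_{A_P^+}(m,L)$. Summing (3) over $P$ gives

$$\mu(m<\tau_\delta\le L)\le C\zeta^\alpha\log L+C\zeta^{-D}(k/m)^\gamma\le C\zeta^\alpha\log L+C\delta^{\gamma\alpha/4}.\qquad∎$$

From now on, given $\varepsilon$, we use Lemma 1 with

$$k=\lceil1/\varepsilon\rceil,\qquad L=\lceil\exp(\log^2\varepsilon)\rceil .$$

**Lemma 3.** Let $\varepsilon\le\delta\le\sqrt\varepsilon$. Let $\mathcal Q\subset\mathcal A_k$ be a partition that refines $\mathcal P_\delta$ and has at most $\varepsilon^{-D'}$ elements. For $Q\in\mathcal Q$ contained in $P\in\mathcal P_\delta$, let $A_Q$ be either of $A_P^\pm$. Then

$$\sum_{Q\in\mathcal Q}R(Q,A_Q)\le C_{D'}\,\varepsilon^c,$$

with $c$ independent of $D'$.

*Proof.* We have $C^{-1}\delta^D\le\mu(A_Q)\le C\delta^\alpha$. So the terms containing $(k/L)^\gamma$ sum to less than any power of $\varepsilon$. The terms $\mu(Q)\mu(A_Q)\log L$ sum to $O(\varepsilon^{\alpha/2}\log^2\varepsilon)$.

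Let $Z=\{\tau_{4\delta}\le L\}$. Lemma 2 gives $\mu(Z)\le C\varepsilon^c$. Any two points of $A_Q$ are at distance less than $4\delta$, so

$$Q\cap V_{A_Q}(0,L)\subset A_Q\cap V_{A_Q}(0,L)\subset Z .$$

The remaining terms therefore sum to at most

$$\mu(Z)+C\int\frac{\mu(B(x,2\delta)\cap Z)}{b_\delta(x)}\,d\mu(x)=\mu(Z)+C\int_Z\int_{B(y,2\delta)}\frac{d\mu(x)}{b_\delta(x)}\,d\mu(y).$$

If $d(x,y)<2\delta$, then $b_{2\delta}(y)\le b_{4\delta}(x)\le Cb_\delta(x)$. So the inner integral is bounded, and the total is $O(\mu(Z))$. ∎

## 5. Proof of the theorem under the hypotheses

For $y\ge0$ let $n(y)=\max\{n\ge0:\Phi(n)\le y\}$. Then

$$\Phi(\tau)>y\iff\tau>n(y),\qquad\qquad G(n(y))=y+O(1). \tag{5}$$

### Part (b)

Let $\mathcal Q=\bigvee_i\mathcal P_{\varepsilon_i}$ and fix $Q\in\mathcal Q$. Let $A_i^\pm$ be the corresponding sets from (G2) at radius $\varepsilon_i$. Put

$$a_i^\pm=\mu(A_i^\pm),\qquad n_i^\pm=n(t_i/a_i^\mp),\qquad N_0^\pm=0,\qquad N_i^\pm=\max_{h\le i}n_h^\pm .$$

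Let $F=\bigcap_i\{W_{\varepsilon_i}>t_i\}$. On $Q$, by (5), the event $F$ lies between $\bigcap_i\{\tau_{\varepsilon_i}>n_i^+\}$ and $\bigcap_i\{\tau_{\varepsilon_i}>n_i^-\}$.

The balls decrease with $i$. Hence $\bigcap_i\{\tau_{\varepsilon_i}>n_i^\pm\}$ is the event that, for every $i$, no $\varepsilon_i$-return occurs in $(N_{i-1}^\pm,N_i^\pm]$. It follows that

$$Q\setminus\bigcup_iV_{A_i^+}(N_{i-1}^+,N_i^+)\ \subset\ Q\cap F\ \subset\ Q\setminus\bigcup_iV_{A_i^-}(N_{i-1}^-,N_i^-). \tag{6}$$

In each outer set, the first $i-1$ conditions define a subset of $Q$ that belongs to $\mathcal A_{k+N_{i-1}^\pm}$. Applying Lemma 1(ii) $s$ times shows that the outer sets have measures

$$\mu(Q)\prod_{i=1}^s\frac{1+a_i^\pm G(N_{i-1}^\pm)}{1+a_i^\pm G(N_i^\pm)}+O\Big(\sum_iR(Q,A_i^\pm)\Big). \tag{7}$$

By (5), (G1) and (G2), for all $x\in Q$ and all $i,h$,

$$1+a_i^\pm G(N_h^\pm)=\big(1+b_{\varepsilon_i}(x)y_h(x)\big)\big(1+O(\varepsilon^{\alpha/2})\big).$$

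Lemma 3 now gives

$$\sum_{Q\in\mathcal Q}\Big|\mu(Q\cap F)-\int_Q\prod_i\frac{1+b_{\varepsilon_i}y_{i-1}}{1+b_{\varepsilon_i}y_i}\,d\mu\Big|\le C_s\varepsilon^c. \tag{8}$$

This proves (b).

### Part (a)

For $s=1$ the product in (8) equals $1/(1+t)$, which gives the first claim.

The elements of $\mathcal P_\varepsilon$ have diameter at most $\varepsilon$. So (8) also gives $\int_{\{W_\varepsilon>t\}}f\,d\mu\to\mu(f)/(1+t)$ for every bounded uniformly continuous $f$. By density in $L^1$, this extends to all integrable $f$ on the subshift or on $M$.

In case (I), §7 shows that we may take $\mathcal P_\varepsilon$ to be the partition into $\varepsilon$-balls, with $A_P^\pm=P$. Lemma 1(i) and (5) then give

$$\mu(P\cap\{W_\varepsilon>t\})=\mu(P)\,\frac{1+O(\eta(P))}{1+t}.$$

Summing over $P$ and using Lemma 3 proves the relative estimate.

### Part (c)

Replacing $t_j$ by $\min(t_j,j^2)$ changes $p_j$ by a summable amount. By (a), it also changes the events by sets of summable measure. So we may assume $t_j\le j^2$. We also discard finitely many small $j$.

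Apply the construction in part (b) with $s=1$, radius $e^{-j}$ and threshold $t_j$. Write $A_j^\pm,a_j^\pm,n_j^-$ for the resulting data, which depend on $P\in\mathcal P_{e^{-j}}$. Put

$$U_j=\bigcup_{P}\big(P\setminus V_{A_j^-}(0,n_j^-)\big).$$

By (6), (7) and Lemma 3, the set $U_j$ contains $\{W_{e^{-j}}>t_j\}$, and both sets have measure $p_j+O(e^{-cj})$. By the Borel–Cantelli lemma it is enough to prove (c) for the sets $U_j$. The convergent cases follow at once.

For the divergent cases we bound covariances. Let $i<j$, $\varepsilon=e^{-j}$ and $Q\in\mathcal P_{e^{-i}}\vee\mathcal P_{e^{-j}}$. The set $E=Q\cap U_i$ belongs to $\mathcal A_{k+n_i^-}$. We claim that

$$\mu(E\cap U_j)\le\mu(E)\min\Big\{1,\frac{1+a_j^-G(n_i^-)}{1+a_j^-G(n_j^-)}\Big\}+CR(Q,A_j^-).$$

If $n_i^-\le n_j^-$, this follows from Lemma 1(ii) on the window $(n_i^-,n_j^-]$. Otherwise the minimum equals $1$ and the claim is trivial.

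By (G1), $a_j^-/a_i^+\le\kappa:=Ce^{-\alpha(j-i)}$. So by (5) and (G2), the minimum is at most

$$p_j\big(1+\min(t_j,\kappa t_i)\big)+Ce^{-\alpha j}\le p_j\big(1+\sqrt{\kappa t_it_j}\big)+Ce^{-\alpha j}.$$

Put $v_j=p_j\sqrt{t_j}=\sqrt{p_j(1-p_j)}$. Sum over $Q$ using Lemma 3, and recall that $\sqrt{t_i}\le i$. We obtain

$$\operatorname{Cov}(1_{U_i},1_{U_j})\le\mu(U_i)\,p_j\sqrt{\kappa t_it_j}+Ce^{-cj}\le Ce^{-\alpha(j-i)/2}\big(v_iv_j+ie^{-ci}\big)+Ce^{-cj}.$$

Also $\operatorname{Var}(1_{U_j})\le v_j^2+Ce^{-cj}$. Summing, and using $2v_iv_j\le v_i^2+v_j^2$, gives

$$\operatorname{Var}\Big(\sum_{j\le N}1_{U_j}\Big)\le C\sum_{j\le N}p_j(1-p_j)+C. \tag{9}$$

Let $Y_N$ be either $\sum_{j\le N}1_{U_j}$ or $\sum_{j\le N}1_{X\setminus U_j}$. In both cases (9) gives $\operatorname{Var}Y_N\le C(\mathbb EY_N+1)$.

Suppose that $\mathbb EY_N\to\infty$, and let $N_h$ be the first index with $\mathbb EY_{N_h}\ge h^2$. Chebyshev's inequality and the Borel–Cantelli lemma give $Y_{N_h}/\mathbb EY_{N_h}\to1$ almost surely. Since $Y_N$ is nondecreasing and $\mathbb EY_{N_{h+1}}/\mathbb EY_{N_h}\to1$, we get $Y_N\sim\mathbb EY_N$ almost surely. This proves (c).

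### Part (d)

For $e^{-j-1}<\varepsilon\le e^{-j}$, the monotonicity of $\tau_\varepsilon$ and (G1) give

$$C^{-1}W_{e^{-j}}\le W_\varepsilon\le CW_{e^{-j-1}} .$$

Let $K$ be a positive integer. If the integral converges, apply (c) with $t_j=\psi(j-1)/K$ and with $t_j=K/\psi(j)$. Almost surely, for all small $\varepsilon$,

$$\frac{K}{C\,\psi(\log\frac1\varepsilon)}\le W_\varepsilon\le\frac{C\,\psi(\log\frac1\varepsilon)}{K}.$$

If the integral diverges, (c) shows that almost surely each of the inequalities $W_{e^{-j}}>K\psi(j)$ and $W_{e^{-j}}\le1/(K\psi(j))$ holds infinitely often. Letting $K\to\infty$ proves (d). ∎

## 6. Verification of (M)

### 6.1 Quoted results

In case (I), recode the shift as the edge shift of a finite graph, so that $\varphi$ depends only on the edge at time $0$. Let $\xi$ be the partition according to that edge. We keep the original metric.

In cases (II) and (III), replace $X$ by the natural extension of the mixing Young tower over the billiard [Y, C], and let $\xi$ be its countable Markov partition. Pull back $d$ and $\varphi$ from $M$. This does not change the law of the process $(W_\varepsilon)$. The function $\varphi$ is integrable, and it is constant on the atoms of $\xi$.

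In all cases put $\mathcal A_k=\sigma(T^{-j}\xi:|j|\le k)$. Its atoms have $d$-diameter at most $C\rho^k$, for some $\rho<1$ (for towers, see [Y, §4]).

Let $\mathcal L$ be the transfer operator, with respect to $\mu$, of the one-sided factor. Put $\mathcal L_uF=\mathcal L(e^{iu\cdot\varphi}F)$. Let $\mathcal B$ be the space of bounded functions on this factor that are Lipschitz for its usual symbolic metric.

For every bounded $\mathcal A_k$-measurable $f$,

$$\|\mathcal L^{2k}(f\circ T^k)\|_{\mathcal B}\le C\|f\|_\infty. \tag{10}$$

Indeed, $f\circ T^k$ depends only on the coordinates $0,\dots,2k$. It therefore takes equal values at corresponding preimages of two points in the same atom of $\xi$. So (10) follows from $\mathcal L1=1$ and bounded distortion.

We use the following published facts. The references are [PP, Chapter 4] and [PS1] for case (I), [SV1, PS2] for case (II), and [SV2] and [PT, §3] for case (III). For billiards the operator bounds hold on Young's space, which lies between $\mathcal B$ and $L^1$. We need only the weaker form stated here.

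**(S1)** There are $\theta<1$ and a neighbourhood $U$ of $0$, and for $u\in U$ there are numbers $\lambda_u$ and operators $\Pi_u$, such that

$$\|\mathcal L_u^n-\lambda_u^n\Pi_u\|_{\mathcal B\to L^1}\le C\theta^n,\qquad\lambda_0=1,\qquad\Pi_0F=\mu(F).$$

**(S2)** As $u\to0$, we have $1-\lambda_u\sim\omega(u)$. In case (III), $\omega(u)=(\Sigma u\cdot u)\log(1/|u|)$. In cases (I) and (II), $\omega(u)=\frac12\Sigma u\cdot u$, and $1-\lambda_u=\omega(u)+O(|u|^3)$.

**(S3)** In cases (II) and (III), $\|\mathcal L_u^n\|_{\mathcal B\to L^1}$ decays exponentially, uniformly for $u$ outside any given neighbourhood of $0$ in $\mathbb T^2=\mathbb R^2/2\pi\mathbb Z^2$.

**(S4)** In case (I), $\mathcal L_u$ has spectral radius at most $1$ on $\mathcal B$. Equality holds if and only if $e^{iu\cdot\varphi}=\chi\,(v\circ T)/v$ for some constant $|\chi|=1$ and some Hölder function $v$ with $|v|=1$.

### 6.2 Frequencies near zero

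Shrink $U$ so that, on $U$,

$$\tfrac12\le|\lambda_u|\le e^{-\omega(u)/2},\qquad|1-\lambda_u|\le2\omega(u),\qquad c|u|^2\le\omega(u)\le C|u| .$$

Put

$$I_\ell(u;f,h)=\int f\,e^{iu\cdot S_\ell}\,h\circ T^\ell\,d\mu,\qquad\tilde g_\ell=\frac1{(2\pi)^2}\int_U\lambda_u^\ell\,du=O(1/\ell).$$

**Lemma 4.** Let $f$ be $\mathcal A_k$-measurable and $h$ be $\mathcal A_k^+$-measurable, with $|f|,|h|\le1$. For $\ell\ge4k$,

$$\frac1{(2\pi)^2}\int_UI_\ell(u;f,h)\,du=\tilde g_\ell\,\mu(f)\mu(h)+O\big(\ell^{-1}(k/\ell)^{1/16}\big).$$

*Proof.* We first bound $\Pi_u-\Pi_0$, by an interpolation in the spirit of [KL]. By (S1) with $n=1$, the operators $\Pi_u:\mathcal B\to L^1$ are uniformly bounded. Moreover,

$$\|\mathcal L_u^nF-\mathcal L^nF\|_1\le n|u|\,\|\varphi\|_1\|F\|_\infty,\qquad|1-\lambda_u^n|\le Cn|u| .$$

So (S1) gives $\|\Pi_u-\Pi_0\|_{\mathcal B\to L^1}\le C(n|u|+\theta^n)$ for every $n\ge1$. Taking $n=\lceil|u|^{-1/2}\rceil$ yields

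$$\|\Pi_u-\Pi_0\|_{\mathcal B\to L^1}\le C|u|^{1/2}. \tag{11}$$

Consequently

$$\|e^{iu\cdot S_k}-1\|_1^2\le\|e^{iu\cdot S_k}-1\|_2^2\le2\,|1-\mu(\mathcal L_u^k1)|\le C\big(k\omega(u)+|u|^{1/2}+\theta^k\big). \tag{12}$$

Put $f_u=fe^{iu\cdot S_k}$ and $h_u=he^{iu\cdot S_k\circ T^{-k}}$. These functions are measurable for $\mathcal A_k$ and $\mathcal A_k^+$ respectively. Split $S_\ell$ into blocks of lengths $k$, $\ell-2k$ and $k$. For every $u\in\mathbb T^2$ this gives

$$I_\ell(u;f,h)=\int(h_u\circ T^k)\cdot\mathcal L_u^{\ell-2k}\mathcal L^{2k}(f_u\circ T^k)\,d\mu. \tag{13}$$

For $u\in U$, by (10), (S1) and (11), this equals

$$\lambda_u^{\ell-2k}\big[\mu(f_u)\mu(h_u)+O(|u|^{1/2})\big]+O(\theta^{\ell/2}).$$

We use (12) to replace $f_u,h_u$ by $f,h$. We also have $|1-\lambda_u^{2k}|\le\min(2,4k\omega(u))\le C\sqrt{k\omega(u)}$. Hence

$$|I_\ell(u;f,h)-\lambda_u^\ell\mu(f)\mu(h)|\le Ce^{-\ell\omega(u)/4}\big(\sqrt{k\omega(u)}+|u|^{1/4}\big)+C\theta^{k/2}.$$

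Since $\omega(u)\ge c|u|^2$, the first term on the right is at most $C\big(\sqrt{k/\ell}+\ell^{-1/8}\big)e^{-c\ell|u|^2}$, with a smaller $c$. If $k\ge\lfloor\sqrt\ell\rfloor$, integration over $U$ gives a total error $O(\ell^{-1}(k/\ell)^{1/8})$.

In general we may assume $\ell\ge16$. We apply the case just proved with $k'=\max(k,\lfloor\sqrt\ell\rfloor)$, which satisfies $4k'\le\ell$ and $k'/\ell\le\sqrt{k/\ell}$. ∎

In cases (I) and (II), (S2) gives $|\lambda_u^\ell-e^{-\ell\omega(u)}|\le C\ell|u|^3e^{-c\ell|u|^2}$. A Gaussian integral then gives

$$\tilde g_\ell=\frac1{2\pi\ell\sqrt{\det\Sigma}}+O(\ell^{-3/2}). \tag{14}$$

In all cases, Fourier inversion gives

$$\mu(E\cap\{S_\ell=0\}\cap T^{-\ell}B)=\frac1{(2\pi)^2}\int_{\mathbb T^2}I_\ell(u;1_E,1_B)\,du. \tag{15}$$

The errors in Lemma 4 sum over $\ell>m$ to $O((k/m)^{1/16})$. To prove (M) with $\gamma=1/16$, it remains to treat the frequencies outside $U$ and to identify $g_\ell$.

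### 6.3 Subshifts

**Reduction to $\Lambda=\mathbb Z^2$.** Fix a vertex $o$. For each vertex $w$, choose a path $\pi_w$ from $o$ to $w$, and let $z(w)$ be the sum of $\varphi$ along it.

Let $e$ be an edge from $w$ to $w'$. Closing the paths $\pi_we$ and $\pi_{w'}$ by the same path back to $o$ shows that

$$\varphi'(e):=z(w)+\varphi(e)-z(w')\in\Lambda .$$

The cocycle $\varphi'$ is cohomologous to $\varphi$, so it has the same mean, asymptotic covariance and periodic sums. Since $\Sigma$ is invertible, $\Lambda$ has rank two.

For small $\varepsilon$, the condition $d(T^nx,x)<\varepsilon$ forces $x$ and $T^nx$ to start at the same vertex. So $\varphi$ and $\varphi'$ define the same $\tau_\varepsilon$. Writing $\varphi'$ in a basis of $\Lambda$ divides $\sqrt{\det\Sigma}$ by $[\mathbb Z^2:\Lambda]$. We may therefore assume $\Lambda=\mathbb Z^2$, with $\beta$ unchanged.

**Other frequencies.** Let $\Gamma\subset\mathbb T^2$ be the set of $u$ for which $\mathcal L_u$ has spectral radius $1$. By (S4), $\Gamma$ is a group, and for $u\in\Gamma$ the operator $\mathcal L_u$ has an eigenvalue of modulus $1$. By (S1) and (S2), the point $0$ is isolated in $\Gamma$. Hence $\Gamma$ is finite.

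Take $U$ open and so small that the sets $u_0+U$, for $u_0\in\Gamma$, are disjoint. Outside their union, $\|\mathcal L_u^n\|_{\mathcal B}$ decays exponentially and uniformly, by compactness and the continuity of $u\mapsto\mathcal L_u$. By (10) and (13), these frequencies contribute an exponentially small term to (15).

Let $u_0\in\Gamma\setminus\{0\}$, with constant $\chi$ as in (S4). Then $e^{iu_0\cdot S_p(x)}=\chi^p$ whenever $T^px=x$. Since $\Lambda=\mathbb Z^2$, this forces $\chi\ne1$.

The path-closing argument above shows that in (S4) we may take $v=e^{iu_0\cdot z(w)}\chi^{-|\pi_w|}$, where $w$ is the initial vertex and $z$ is computed for the present cocycle. Thus $v$ is $\mathcal A_1$-measurable, and

$$I_\ell(u_0+u;f,h)=\chi^\ell I_\ell(u;f\bar v,hv).$$

By Lemma 4 and (14), the set $u_0+U$ contributes

$$\beta\,\mu(1_E\bar v)\sum_{m<\ell\le n}\chi^\ell\,\frac{\mu(1_{B_\ell}v)}{\ell}+O\big((k/m)^{1/16}\big)$$

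to the sum in (M). The sets $B_\ell$ increase, so the sequence $\mu(1_{B_\ell}v)/\ell$ has supremum and total variation $O(1/m)$ on $(m,n]$. The partial sums of $\chi^\ell$ are bounded. Summation by parts shows that the displayed sum is $O(1/m)$.

Hence (M) holds with $g_\ell=\beta/\ell$, and $G(n)=\beta\log n+O(1)$.

### 6.4 Billiards

By (10), (13) and (S3), the frequencies outside $U$ contribute an exponentially small term to (15).

In case (II), Lemma 4 and (14) give (M) with $g_\ell=\beta/\ell$.

In case (III), Lemma 4 with $f=h=1$ and $k=1$ gives $\mu(S_\ell=0)=\tilde g_\ell+O(\ell^{-17/16})$. So (M) holds with $g_\ell=\mu(S_\ell=0)$. The local limit theorem of [SV2] states that $g_\ell\sim\beta/(\ell\log\ell)$, whence $G(n)\sim\beta\log\log n$.

For $C^4$ boundaries, the mixing local limit theorem in [PT, §2] states that

$$g_\ell=\frac{\beta+O(1/\log\ell)}{\ell\log(\ell\log\ell)}=\frac{\beta}{\ell\log\ell}+O\Big(\frac{\log\log\ell}{\ell\log^2\ell}\Big).$$

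The error is summable, so $G(n)=\beta\log\log(n+e)+O(1)$.

## 7. Verification of (G1)–(G3)

### 7.1 Subshifts

The Gibbs property gives $\mu[ww']\asymp\mu[w]\mu[w']$ for admissible concatenations of words. It also gives $C^{-1}e^{-C|w|}\le\mu[w]\le Ce^{-c|w|}$. Balls are cylinders, so (G1) follows.

For (G2), take the partition into $\varepsilon$-balls and put $A_P^\pm=P$.

For (G3), suppose that $d(T^nx,x)<\varepsilon$. Then $x_{n+i}=x_i$ for $0\le i<j$, where $j=\lfloor\log(1/\varepsilon)\rfloor$. So the word $x_0\dots x_{n-1}$ determines the next $j$ symbols. Summing over these words bounds the measure by $C\max_{|w|=j}\mu[w]\le C\varepsilon^c$.

### 7.2 Billiards

**(G1).** This follows from $b_\varepsilon(r,\vartheta)\asymp\varepsilon^2(\cos\vartheta+\varepsilon)$.

**(G2).** The atoms of $\mathcal A_{\lceil1/\varepsilon\rceil}$ have diameter at most $\varepsilon^2$. Choose an $\varepsilon^2$-net of $M$ with $O(\varepsilon^{-4})$ points. Assign each atom to a net point within $\varepsilon^2$ of one of its points. For a net point $z$, define:

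- $P$, the union of the atoms assigned to $z$;
- $A_P^-$, the union of the atoms contained in $B(z,\varepsilon-2\varepsilon^2)$;
- $A_P^+$, the union of the atoms that meet $B(z,\varepsilon+2\varepsilon^2)$.

The inclusions in (G2) follow from the triangle inequality. The set $A_P^+\setminus A_P^-$ lies in the annulus about $z$ with radii $\varepsilon\pm3\varepsilon^2$. This annulus has measure $O(\varepsilon^3(\cos\vartheta(z)+\varepsilon))$, which is $O(\varepsilon\,\mu(A_P^-))$.

**(G3).** We use the following standard facts, valid in finite and infinite horizon [CM, Chapters 4–5]. Up to a null set, $M$ is measurably partitioned into homogeneous unstable manifolds $\mathcal W$ of bounded length, with three properties.

1. The conditional measure on $\mathcal W$ has density at most $C/|\mathcal W|$ with respect to arclength.
2. We have $\mu\{x:|\mathcal W(x)|<\zeta\}\le C\zeta^c$.
3. For $n\ge0$, the map $T^{-n}$ is smooth on $\mathcal W$. The slope $\mathcal V=d\vartheta/dr$ of $T^{-n}\mathcal W$ satisfies $\mathcal K\le\mathcal V\le\mathcal K+1/l_{\min}$, where $\mathcal K$ is the curvature and $l_{\min}$ is the shortest free flight.

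Let $\sigma(x)\in\mathbb R/2\pi\mathbb Z$ be the direction of the outgoing velocity. It is a Lipschitz function on $M$, and $\sigma\circ T^{-1}$ is the direction of the incoming velocity. The reflection law gives

$$|d\sigma|=|\mathcal K\,dr+d\vartheta|,\qquad|d(\sigma\circ T^{-1})|=|\mathcal K\,dr-d\vartheta| .$$

Along each curve in property 3, $|d\sigma|$ is therefore comparable to arclength, and

$$\Big|\frac{d(\sigma\circ T^{-1})}{d\sigma}\Big|=\frac{\mathcal V-\mathcal K}{\mathcal V+\mathcal K}\le\frac1{1+2\mathcal K_{\min}l_{\min}}=:\rho_0<1 .$$

By the chain rule, $|d(\sigma\circ T^{-n})/d\sigma|\le\rho_0$ on $\mathcal W$ for all $n\ge1$. So the modulus of the derivative of $\sigma-\sigma\circ T^{-n}$ along $\mathcal W$ lies between two positive constants that do not depend on $n$ or $\mathcal W$.

If $d(T^{-n}x,x)<\varepsilon$, then $\sigma(x)-\sigma(T^{-n}x)$ is within $C\varepsilon$ of $0$ modulo $2\pi$. Such points therefore form a subset of $\mathcal W$ of length at most $C\varepsilon$. By invariance of $\mu$ and properties 1 and 2,

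$$\mu\{x:d(T^nx,x)<\varepsilon\}\le C\zeta^c+C\varepsilon/\zeta .$$

Taking $\zeta=\sqrt\varepsilon$ gives (G3). This completes the proof of the theorem in all three cases. ∎
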